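# Josephson oscillations and self-trapping of superfluid fermions derived from the Bogoliubov–de Gennes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Josephson equations from the self-consistent time-dependent Bogoliubov–de Gennes equations for a Fermi superfluid in a double well. The theory is regularized on a finite grid, the attraction has arbitrary strength, and the only hypothesis on the wells is that they are paired. For a high barrier $V_0$, the imbalance and the phase obey the Josephson equations, with static coefficients, up to a relative error $O(V_0^{-2})$. The orbit keeps this accuracy, and self-trapping persists, for times longer than any power of $V_0$. Below the threshold the phase never slips. The plasma frequency is accurate to first order in the tunneling energy. A solvable case shows that this order is optimal and that the nonlinear two-mode model misses the correction.

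## I. Introduction

Two weakly linked superfluids exchange particles at a rate set by their phase difference [1]. For a Bose–Einstein condensate (BEC) in a double well, Smerzi *et al.* [2] reduced the Gross–Pitaevskii equation to two modes and predicted plasma oscillations and self-trapping. For weak nonlinearity this reduction has been justified rigorously [3].

In Fermi gases the Josephson effect has been observed across the BCS–BEC crossover [4]. The stationary current was computed from the Bogoliubov–de Gennes (BdG) equations in Ref. [5], and nonlinear two-mode equations were obtained from a density functional for bosonic pairs in Ref. [6]. Zou and Dalfovo [7] found numerically that these equations reproduce the time-dependent BdG dynamics when the on-site energy $E_C$ and the tunneling energy $E_J$ are taken from stationary BdG solutions. They pointed out that a derivation was missing. Later simulations have addressed dissipation and driven junctions [8]. Analytic treatments of the current [9,10] and of the phase action [11] take each reservoir to be in equilibrium apart from its phase and chemical potential.

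To our knowledge, three questions remain open. The first is whether the Josephson equations follow, with a controlled error, when phonons, amplitude modes and broken pairs are all free to evolve. The second is how long self-trapping lasts. Energy conservation does not protect it, because these modes could absorb the energy of the junction. The last is whether the nonlinear terms of the two-mode model give the correction to the simple pendulum.

Here we answer these questions for a fixed finite system in the limit of a high square barrier. The static input is an exact sum-of-squares identity for the BdG energy. It uses Lieb's positivity argument [12], and is related to the uniqueness theorem for the half-filled Hubbard model [13] and to the operator form of the homogeneous gap equation [14]. The dynamical part combines a Schrieffer–Wolff transformation [15], a slow manifold [16] and a normal form for fast oscillators [17]. These three methods are known. We establish the nondegeneracy and the selection rules that make them apply to the BdG equations, and identify the resulting coefficients.

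## II. Bogoliubov–de Gennes equations and double-well configuration

Consider a finite box of a cubic grid of spacing $b$, in units $\hbar=\hbar^2/(2mb^2)=1$. Two mirror-image wells $L$ and $R$ are separated by a barrier $B$ made of $w\ge1$ layers centered at $x=0$. There are hard walls along $x$, and the transverse boundaries may be periodic. The one-body Hamiltonian has $h_{ij}=-1$ for nearest neighbors, $h_{ii}=V_0$ in $B$, and no other entries. The on-site attraction $U>0$ is arbitrary, so no restriction is placed on the position in the crossover.

We collect the quasiparticle amplitudes in the projection

$$
P=\sum_n\begin{pmatrix}u_n\\ v_n\end{pmatrix}\begin{pmatrix}u_n\\ v_n\end{pmatrix}^{\dagger}
=\begin{pmatrix}1-\gamma_\uparrow&\alpha\\ \alpha^\dagger&\gamma_\downarrow\end{pmatrix},\tag{1}
$$

whose rank is the number of sites. Pauli matrices $\sigma_a$ act on this block structure. The time-dependent BdG equations are

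$$
i\dot P=[H,P],\qquad H=\begin{pmatrix}h&\Delta\\ \Delta^*&-h\end{pmatrix},\qquad \Delta_i=U\alpha_{ii}.\tag{2}
$$

A chemical potential would only rotate the global phase. The energy and the number of atoms in a region $X$ are

$$
E=\operatorname{Tr}h(\gamma_\uparrow+\gamma_\downarrow)-U\sum_i|\alpha_{ii}|^2,\qquad
N_X=\sum_{i\in X}(\gamma_\uparrow+\gamma_\downarrow)_{ii}.\tag{3}
$$

The projections form a compact symplectic manifold. Writing $df=-\operatorname{Tr}H_f\,dP$, its Poisson bracket is

$$
\{f,g\}=i\operatorname{Tr}P[H_f,H_g],\tag{4}
$$

and Eq. (2) reads $\dot f=\{f,E\}$. The flow of $N_X$, which we call rotation of $X$, conjugates $P$ by $e^{-i\theta\sigma_31_X}$. The energy is invariant under global rotation, under the reflection $x\to-x$, and under time reversal, which is complex conjugation of $P$.

We fix the total number $N$ and make one hypothesis:

**(S)** An isolated well with $N/2$ atoms has a ground state with $\Delta\not\equiv0$.

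This is automatic unless $N/2$ is an even integer. That fact and the following statement are proved in the Appendix.

**Lemma.** *On a connected set of sites, with any real potential, suppose that a minimizer of $E$ at given $N$ has $\Delta\not\equiv0$. Then it is unique up to a global phase and can be chosen real, with all $\Delta_i>0$. For some $\mu$ it is the positive spectral projection of $H-\mu\sigma_3$ and minimizes $E-\mu N$. The Hessian of $E-\mu N$ vanishes only along the phase direction. For two disconnected copies, the minimizers are the direct sums of these states, and the Hessian vanishes only along the two phases.*

## III. Dynamics of weakly linked Fermi superfluids in the crossover

The small parameters are

$$
\lambda=1/V_0,\qquad \epsilon=\lambda^w .\tag{5}
$$

We use the observables and the protocol of Ref. [7]. The imbalance is $z=(N_{x<0}-N_{x>0})/N$, and $k=Nz/4$. The phase difference $\Phi=\phi_R-\phi_L$ is read from $\Delta$ at two fixed mirror sites in the wells and is followed continuously in time. The initial state is the ground state with an offset potential $V$ on $x<0$, which is removed at $t=0$. A layer at $x=0$, if present, is shared equally between the two sides.

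Let $E^+$ be the ground-state energy at $V=0$. Let $E^-$ be the lowest energy of an antisymmetric state, meaning one that is invariant under reflection combined with $\alpha\to-\alpha$. Define

$$
E_C=16\frac{d^2E^+}{dN^2},\quad E_J=\frac{E^--E^+}{2},\quad \omega_p=\sqrt{E_CE_J},\quad p=k\sqrt{\frac{E_C}{E_J}},\tag{6}
$$

and write $p_0=p(0)$. These are the static parameters of Ref. [7].

**Theorem.** *Assume (S), fix any numbers $r,n>0$, and let $|V|\le r\omega_p$. There is a constant $C$ such that the following holds for all sufficiently small $\lambda$.*

*(i) There are constants $E_C^0>0$ and $J>0$, determined by the isolated wells, such that*

$$
E_C=E_C^0+O(\lambda),\qquad E_J=\epsilon^2[J+O(\lambda)].\tag{7}
$$

*(ii) For $|t|\le\lambda^{-n}$, the pair $(p,\Phi)$ is within $C\lambda^2$ of a pair $(\tilde p,\tilde\Phi)$ that obeys*

$$
\frac1{\omega_p}\frac{d\tilde p}{dt}=-\sin\tilde\Phi+O(\lambda^2),\qquad
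\frac1{\omega_p}\frac{d\tilde\Phi}{dt}=\tilde p+O(\lambda^2).\tag{8}
$$

*The errors do not accumulate in the orbit. Over the whole interval,*

$$
\left|\tfrac12p^2+1-\cos\Phi-\tfrac12p_0^2\right|\le C\lambda^2 .\tag{9}
$$

*(iii) If $|p_0|<2-C\lambda^2$, then $|\Phi(t)|<\pi$ for all times. If $|p_0|>2+C\lambda^2$, then $z(t)$ keeps its sign for $|t|\le\lambda^{-n}$.*

*(iv) The BdG equations linearized about the ground state have a mode of frequency*

$$
\omega=\omega_p\,[1+O(\epsilon^2)].\tag{10}
$$

*For every $w$, there is a system for which the order $\epsilon^2$ is attained.*

All constants may depend on the box, $U$, $N$, $r$ and $n$, but not on $\lambda$, $V$ or $t$. Part (iii) locates the self-trapping transition at

$$
z_c=\frac8N\sqrt{\frac{E_J}{E_C}}\;[1+O(\lambda^2)].\tag{11}
$$

Part (ii) also controls the position along the orbit. Suppose that $|p_0|$ stays away from $0$ and $2$, so that the action–angle variables of the pendulum are regular. By Eq. (9) the action is constant up to $O(\lambda^2)$, and by Eq. (8) the angle advances at the right rate with the same relative accuracy. Hence

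$$
|p-p_{\rm pend}|+|\Phi-\Phi_{\rm pend}|\le C\lambda^2(1+\omega_p|t|).\tag{12}
$$

Since $z=O(\epsilon)$, the nonlinear two-mode equations used in Ref. [7] differ from the pendulum by relative terms $O(z^2+E_J)=O(\epsilon^2)$. Equation (12) therefore holds for their solutions too.

The next two sections give the proof. The symbol $O(\lambda^\infty)$ denotes an error that is $O(\lambda^m)$, together with any prescribed number of derivatives, where $m$ can be made as large as needed by truncating the expansions late enough. No convergence is required.

## IV. Two-mode reduction and small Josephson oscillations

### Elimination of the barrier

Write $E=V_0N_B+E_1$. The function $E_1$ is a sum of elementary terms: on-site interactions and directed hops $(\gamma_\uparrow)_{ij}+(\gamma_\downarrow)_{ji}$. Let $\mathcal P_0=\{N_B=0\}$. This is the phase space of the two wells alone, and rotations of barrier sites fix it pointwise.

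An iterated bracket $f$ of elementary terms is an eigenfunction of every site rotation. In particular $\{f,N_B\}=icf$ with integer $c$. In $\lambda E=N_B+\lambda E_1$, a term $\lambda^jf$ with $c\ne0$ is cancelled by the time-one flow of $\lambda^jf/(ic)$, conjugate terms being treated together. Repeating this step gives a canonical map $\Psi=\mathrm{id}+O(\lambda)$ with

$$
E\circ\Psi=V_0N_B+\sum_{j\ge0}\lambda^jZ_j+O(\lambda^\infty).\tag{13}
$$

Here $Z_j$ is a combination of brackets of $j+1$ elementary terms, and each bracket commutes with $N_B$. The map $\Psi$ commutes with the three symmetries of Sec. II. Its first-order generator contains only hops between the barrier and the wells, which have $c=\pm1$. Therefore

$$
g\circ\Psi-g=O(\lambda^2)\ \text{ on }\mathcal P_0,\qquad\text{whenever }\{g,N_B\}=0.\tag{14}
$$

By Eq. (4), a bracket vanishes unless its terms form a connected cluster. There are $w+1$ interfaces between $L$ and $R$. Let $q_0,\dots,q_w$ be the net numbers of hops across them. A bracket in $Z_j$ has $q_0=q_w\equiv q$. It vanishes on $\mathcal P_0$ unless all the $q_l$ are equal, as one sees by rotating a single barrier layer. Counting hops gives three rules:

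- (a) If $q\ne0$, every interface is crossed, so $j\ge w$.
- (b) A bracket that survives on $\mathcal P_0$ has $j\ge|q|(w+1)-1$.
- (c) If it survives on $\mathcal P_0$, has $q=0$ and touches both wells, every interface is crossed twice, so $j\ge2w+1$.

Set $K=\sum_j\lambda^jZ_j+MN_B$, where the constant $M$ is chosen below, and let $K_0$ be its $q=0$ part. Rules (a) and (b) give

$$
K=K_0+\epsilon K',\qquad K|_{\mathcal P_0}=K_0+\epsilon K_1+\epsilon^2K_2+\cdots .\tag{15}
$$

The coefficients are polynomials in $\lambda$, and $K_l$ contains the terms with $|q|=l$.

At $\lambda=0$ and on $\mathcal P_0$, the function $K_0$ is the energy of the isolated wells, and $K_l=0$ for $l\ge2$. The term $K_1$ then comes from straight chains of $w+1$ hops. Brackets of hops are one-body commutators, so these chains give the usual amplitude $(-1)^{w+1}/(-V_0)^w=-\epsilon$ between facing sites of the two wells.

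### Coordinates

We work at fixed $N$ and modulo the global phase. By the Lemma, the minimizers of $E$ on $\mathcal P_0$ form a circle $\mathcal C$ parametrized by $\Phi$. Call their energy $E_\infty$.

Any family of states with $E\le E_\infty+o(1)$ approaches $\mathcal C$ as $\lambda\to0$. Indeed $N_B\to0$, and every limit point minimizes $E$ on $\mathcal P_0$. Using points of $\mathcal C$ as trial states, we see that this applies to the states defining $E^\pm$, to the initial state, and hence to its whole trajectory.

Let $\kappa=(N_L-N_R)/4$. Then $|k-\kappa|\le N_B/4$, and $\{\Phi,\kappa\}=1$ exactly. The slice $\kappa=\Phi=0$ is thus symplectic and meets $\mathcal C$ in one point. The equivariant Darboux theorem [18] gives canonical coordinates $\eta$ on the slice, centered at that point, in which rotation of $B$ acts linearly. Transporting them by the commuting flows of $\kappa$ and $\Phi$ gives canonical coordinates $(\kappa,\Phi,\eta)$ on a tube around $\mathcal C$. We let $\Phi$ run over the real line; all functions are $8\pi$-periodic in it.

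In these coordinates $N_B$ is a nonnegative quadratic form in $\eta$, and $\mathcal P_0$ is its null space. On that space the Hessian of $E_1$ in $(\kappa,\eta)$ is positive definite, by the Lemma. We can therefore fix $M$ and the radius of the tube so that both $K$ and $E_1+MN_B$ are uniformly convex in $(\kappa,\eta)$ for small $\lambda$.

The function $K_0$ does not depend on $\Phi$. Its unique minimum is at a point $(0,\eta_\lambda)$ of $\mathcal P_0$, by reflection symmetry and invariance under rotation of $B$. Let $\Pi$ be the rotation of $L$ by $\theta=\pi$. It preserves $\kappa$ and $\Phi$, acts only on $\eta$, and fixes $\eta_\lambda$. On $\mathcal P_0$ it reverses the sign of the $LR$ blocks of $P$, and $K_l\circ\Pi=(-1)^lK_l$. In particular, $K_1$ vanishes at $\eta=\eta_\lambda$.

### The slow surface

We look for a surface $\eta=\zeta(\kappa,\Phi)$ in $\mathcal P_0$ that is invariant under the flow of $K$. With $\mathbb J$ the symplectic matrix, the condition is

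$$
\mathbb J\nabla_\eta K=-\partial_\kappa\zeta\,\partial_\Phi K+\partial_\Phi\zeta\,\partial_\kappa K\qquad\text{at }\eta=\zeta.\tag{16}
$$

Treat $\epsilon$ and $\lambda$ as independent, and assign degree one to $\kappa$, $\epsilon$ and $\eta-\eta_\lambda$. Apart from a constant, $K$ starts at degree two. So $\partial_\Phi K$ has degree at least two and $\partial_\kappa K$ has degree at least one.

Expand $\zeta=\eta_\lambda+\zeta_1+\zeta_2+\cdots$ in homogeneous polynomials of $(\kappa,\epsilon)$. At degree $j$, Eq. (16) equates $\mathbb J(\nabla^2_\eta K_0)\zeta_j$ to an expression in the lower coefficients. The Hessian is invertible, so there is a unique formal solution, with coefficients smooth in $\Phi$ and $\lambda$. For $\kappa=O(\epsilon)$, its truncation is invariant up to $O(\lambda^\infty)$.

On this surface define $X=\dot\kappa$, $\Omega=\dot\Phi$ and $\mathcal E=K$. By uniqueness the series inherit the symmetries of $K$:

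- The symmetry $(\epsilon,\eta)\to(-\epsilon,\Pi\eta)$ makes all three even in $\epsilon$. Since $K_l$ contains only the harmonics $e^{\pm il\Phi/2}$, they are also $2\pi$-periodic.
- Time reversal makes $X$ odd in $\Phi$, and $\Omega,\mathcal E$ even in $\Phi$.
- Reflection combined with time reversal makes $\Omega$ odd in $\kappa$, and $X,\mathcal E$ even in $\kappa$.

At $\epsilon=0$ the solution of Eq. (16) is the minimizer of $K_0$ at fixed $\kappa$. Calling the minimum $e(\kappa)$, we have $X=0$, $\Omega=e'$ and $\mathcal E=e$, with $e''(0)>0$.

The coefficient $\zeta_1$ minimizes the degree-two part of $K$. The $\epsilon^2$ term of $\mathcal E$ is therefore $K_2-\frac12\nabla K_1\cdot(\nabla_\eta^2K_0)^{-1}\nabla K_1$. It is even in $\Phi$ and has only the harmonics $1$ and $e^{\pm i\Phi}$, so it equals a constant minus $J_\lambda\cos\Phi$. Energy conservation, $X\partial_\kappa\mathcal E+\Omega\partial_\Phi\mathcal E=0$, then fixes the $\epsilon^2$ term of $X$. For $\kappa=O(\epsilon)$ we obtain

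$$
\begin{aligned}
X&=-\epsilon^2J_\lambda\sin\Phi+O(\epsilon^4),\qquad \Omega=\kappa\,[e''(0)+O(\epsilon^2)],\\
\mathcal E&=\mathcal E(0,0)+\tfrac12e''(0)\kappa^2+\epsilon^2J_\lambda(1-\cos\Phi)+O(\epsilon^4).
\end{aligned}\tag{17}
$$

The Appendix computes $J\equiv J_0$ and proves that it is positive.

### Identification of $E_C$ and $E_J$

Let $G=(E+2Vk)\circ\Psi$ with $V=O(\epsilon)$. Up to a constant, this is the energy in the presence of the offset. On a slice of constant $\Phi$, its Hessian is bounded below by a constant times $|\delta|^2+V_0N_B(\delta)$, where $\delta=(\delta\kappa,\delta\eta)$. If $\delta$ is the displacement from a trial point to a critical point on the same slice, convexity gives

$$
|\delta|^2+V_0N_B(\delta)\le C\,|\nabla_{\kappa,\eta}G(\text{trial point})|^2 .\tag{18}
$$

Take $V=0$. The ground state is real with $\Delta>0$, so it has $\Phi=0$. The lowest antisymmetric state has $\Phi=\pi$. It is a critical point of $E$, because the gradient at a point fixed by a symmetry is tangent to the fixed set. Since $\Psi$ respects the symmetries, the preimages of these states lie on the same slices.

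At the points $(0,0)$ and $(0,\pi)$ of the slow surface, $X=\Omega=0$. By Eq. (16) the gradient of $G$ there is $O(\lambda^\infty)$. Equation (18) then gives $E^+=\mathcal E(0,0)$ and $E^-=\mathcal E(0,\pi)$ up to $O(\lambda^\infty)$. All these critical points are nondegenerate on their slices, so the implicit function theorem gives the same estimates for derivatives in $N$. In particular $E^+=e(0)+O(\epsilon^2)$, together with two such derivatives.

By rule (c), $K_0$ on $\mathcal P_0$ is a sum of a left and a right function, up to $O(\epsilon^2\lambda)$. Its minimizer at fixed $\kappa$ is invariant under $\Pi$, hence block diagonal. Thus

$$
e(\kappa)=e_\lambda(N/2+2\kappa)+e_\lambda(N/2-2\kappa)+O(\epsilon^2\lambda),
$$

where $e_\lambda$ is smooth and $e_0$ is the ground-state energy of an isolated well. Both $e''(0)$ and $16\,\partial_N^2e(0)$ equal $8e_\lambda''(N/2)+O(\epsilon^2\lambda)$. We conclude that

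$$
E_C=e''(0)+O(\epsilon^2),\qquad E_J=\epsilon^2J_\lambda+O(\epsilon^4).\tag{19}
$$

This proves (i), with $E_C^0=8e_0''(N/2)$.

### The plasma frequency

Linearizing Eq. (17) gives $\omega^2=-\partial_\Phi X\,\partial_\kappa\Omega=\omega_p^2[1+O(\epsilon^2)]$. The tangent plane of the slow surface is invariant under the full linearized flow up to $O(\lambda^\infty)$. That flow conserves the Hessian of $E$, whose eigenvalues lie between $c\epsilon^2$ and $C/\lambda$, by transverse convexity and $J>0$. Its generator is antisymmetric in the corresponding norm, so it has an exact eigenfrequency within $O(\lambda^\infty)$ of the approximate one. This proves Eq. (10).

To see that the order is attained, take a chain in which each well is a single site, with $N=2$. Setting $\lambda=0$ in the coefficients of Eq. (15) gives two sites with hopping $-\epsilon$. Let $s_a$ be Pauli matrices in the site index. The ground state has $\mu=0$ and

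$$
H=-\epsilon s_1\sigma_3+\Delta\sigma_1,\qquad 2P-1=\frac{2H}{U},\qquad \Delta^2=\frac{U^2}{4}-\epsilon^2 .
$$

Its energy is $-U/2-2\epsilon^2/U$. The antisymmetric state is $2P-1=s_3\sigma_1$, with energy $-U/2$. Hence $E_J=\epsilon^2/U$. Since $\Delta$ is even in $\mu$, the number equation gives $dN/d\mu=16\Delta^2/U^3$, so $E_C=U^3/\Delta^2$.

Now perturb $2P-1$ by $a_1s_3\sigma_3+(2a_2/U)(\Delta s_3\sigma_2-\epsilon s_2)$. Then $\delta H=a_2\Delta s_3\sigma_2$, and Eq. (2) becomes $\dot a_1=4\epsilon^2a_2/U$, $\dot a_2=-Ua_1$. The frequency is exactly $2\epsilon$. It is the only one that tends to zero with $\epsilon$, since the limiting Hessian has a single null direction. For the two sites, therefore, $\omega^2/\omega_p^2=1-4\epsilon^2/U^2$.

For the chain, this ratio is a series in $\epsilon^2$ with coefficients smooth in $\lambda$. Its leading term is $e''(0)/[16\,\partial_N^2e(0)]=1+O(\epsilon^2\lambda)$, and we have just computed the next coefficient at $\lambda=0$. Hence

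$$
\frac{\omega^2}{\omega_p^2}=1-\frac{4\epsilon^2}{U^2}+O(\epsilon^2\lambda),\tag{20}
$$

which completes (iv). The nonlinear two-mode model, matched as in Ref. [7], has $\omega=\omega_p$ identically. It thus fails at relative order $\epsilon^2$, the first order at which it differs from the pendulum.

## V. Large oscillations and persistence of self-trapping

### The initial state

By the Lemma, the initial state is real with $\Delta>0$. Its preimage under $\Psi$ is a critical point of $G$ on the slice $\Phi=0$.

In Eq. (18), choose the trial point on the slow surface with $\kappa=-2V/E_C$. There $\partial_\kappa K+2V=O(\epsilon^3)$ by Eqs. (17) and (19), and $\nabla_\eta K=O(\epsilon^2)$ by Eq. (16). Also $\nabla N_B=0$ and $\nabla(k\circ\Psi-\kappa)=O(\lambda)$. So $\nabla G=O(\epsilon\lambda)$, and at $t=0$

$$
\kappa=O(\epsilon),\qquad |\eta-\zeta(\kappa,\Phi)|=O(\epsilon\lambda),\qquad V_0N_B=O(\epsilon^2\lambda^2).\tag{21}
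$$

### The remaining modes stay unexcited

The term $(V_0-M)N_B$ in $E\circ\Psi$ commutes with $K$. We remove it by passing to a rotating frame, which leaves $\kappa$, $\Phi$ and the slow surface unchanged. In that frame the solution obeys Hamilton's equations for $K$ up to $O(\lambda^\infty)$.

Put $\kappa=\epsilon\rho$ and $\eta=\zeta+\epsilon y$, and define $\mathcal H=[K-K_0(0,\eta_\lambda)]/\epsilon^2$. This function is smooth down to $\lambda=0$, because $K_0$ is critical at $(0,\eta_\lambda)$ and $K'=O(\epsilon)$ there. At $\lambda=0$ its Hessian in $y$ is that of $K_0$, which is positive definite and independent of $(\rho,\Phi,y)$.

The shift by $\zeta$ is not canonical, but this is easily repaired. Let $Y=(\zeta-\eta_\lambda)/\epsilon$, and let $\varsigma$ be the constant symplectic form of $\eta$. The full symplectic form divided by $\epsilon^2$ is $\varpi+d\vartheta$, where

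$$
\varpi=[\epsilon^{-1}+O(1)]\,d\Phi\wedge d\rho+\varsigma_y,\qquad \vartheta=\varsigma(y,dY),
$$

and the $O(1)$ coefficient depends only on $(\rho,\Phi)$. Following Moser [18], we remove $d\vartheta$ by the flow of the field $v_s$ defined by $\iota_{v_s}(\varpi+s\,d\vartheta)=-\vartheta$, for $0\le s\le1$. The form $\vartheta$ is $O(|y|)$ and has only $d\rho$ and $d\Phi$ components, so $v_s=O(\epsilon|y|)$.

The new coordinates $(\tilde\rho,\tilde\Phi,y)$ agree with the old ones on the slow surface. In them, $y$ commutes with the slow pair and $\{\tilde\Phi,\tilde\rho\}=O(\epsilon)$. Approximate invariance of the surface makes the term linear in $y$ negligible, so

$$
\mathcal H=\mathcal H_s(\tilde\rho,\tilde\Phi)+I(y)+\lambda\,\mathcal R(\tilde\rho,\tilde\Phi,y)+O(\lambda^\infty).\tag{22}
$$

Here $\mathcal H_s$ is $\mathcal E/\epsilon^2$ up to a constant, and $\mathcal R=O(|y|^2)$. In complex normal coordinates, $I=\sum_l\nu_l|y_l|^2$. The frequencies $\nu_l$ are positive and independent of $\lambda$ and of the slow variables.

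Expand $\lambda\mathcal R$ in $\lambda$ and $y$ to order $m$. Consider a monomial $\lambda^jc(\tilde\rho,\tilde\Phi)y^a\bar y^b$, where $j\ge1$ and $|a|+|b|\ge2$. If $\nu\cdot(a-b)=0$, it commutes with $I$ and we keep it. Otherwise we remove it by a canonical flow generated by a multiple of the same monomial. Only finitely many fixed nonzero denominators occur, so no nonresonance hypothesis is needed.

Each step creates only terms of higher order in $\lambda$, since the bracket with $\mathcal H_s$ carries a factor $\epsilon$. These terms remain $O(|y|^2)$. After finitely many steps we obtain a function $\tilde I$ with

$$
\tilde I=I\,[1+O(\lambda)],\qquad \{\tilde I,\mathcal H\}=O(\lambda^m+|y|^m).
$$

As long as $|y|\le\lambda^{1/2}$ and $\tilde\rho$ lies in a large fixed interval, the time derivatives of $\tilde I$ and $\mathcal H$ are thus $O(\lambda^\infty)$. By Eq. (21), $\tilde I(0)=O(\lambda^2)$. Taking the truncation orders large compared with $n$, we find for $|t|\le\lambda^{-n}$

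$$
|y(t)|\le C\lambda,\qquad |\mathcal H_s(t)-\mathcal H_s(0)|\le C\lambda^2 .\tag{23}
$$

By Eq. (17), the second bound also confines $\tilde\rho$. The solution therefore cannot leave the region in which these estimates were derived.

### Return to the measured variables

Define $\tilde p=\epsilon\tilde\rho\sqrt{E_C/E_J}$. The term $\lambda\mathcal R$ contributes $O(\epsilon\lambda^3)$ to the velocities of the slow pair. Equations (17) and (19) then give Eq. (8), and Eq. (23) shows that $\tilde p^2/2-\cos\tilde\Phi$ is constant up to $O(\lambda^2)$.

The measured quantities are $\Phi\circ\Psi$ and $k\circ\Psi$, evaluated at a point within $O(\epsilon\lambda)$ of the slow surface. The functions $\Phi\circ\Psi-\Phi$ and $k\circ\Psi-k$ have gradients $O(\lambda)$, so moving to the surface changes them by $O(\epsilon\lambda^2)$. On the surface they are $O(\lambda^2)$ with their derivatives, by Eq. (14). The second is also odd in $\kappa$, up to $O(\lambda^\infty)$, by reflection combined with time reversal. It is therefore $O(\epsilon\lambda^2)$.

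Finally, $k-\kappa=O(N_B)=O(\epsilon^2\lambda^2)$, and the Moser flow moves $(\rho,\Phi)$ by $O(\epsilon\lambda)$. Since $\epsilon\le\lambda$, we obtain $|p-\tilde p|+|\Phi-\tilde\Phi|=O(\lambda^2)$. With $\Phi(0)=0$, this completes (ii).

### The threshold

Equation (9) implies $p^2\ge p_0^2-4-2C\lambda^2$. Above the threshold the imbalance therefore cannot vanish, which is the second half of (iii).

For the first half, Eqs. (17), (21) and (22) give the conserved energy as

$$
E-E^+=E_J\left[\tfrac12p_0^2+O(\lambda^2)\right].
$$

If $|p_0|<2-C\lambda^2$ with $C$ large enough, then $E<E^-\le E_\infty$, and the trajectory stays in the tube forever. On the slice $\Phi=\pi$, the function $E$ is strictly convex and has the antisymmetric state as a critical point. Its minimum there is $E^-$. The trajectory can never reach that slice, and the Theorem is proved. ∎

## VI. Conclusions

The agreement observed numerically by Zou and Dalfovo is a consequence of the BdG equations in the weak-link limit. It holds for any attraction that pairs the wells, with the static values of $E_C$ and $E_J$, and without an ansatz for the order parameter. The other modes take up only a fraction $O(V_0^{-2})$ of the tunneling energy over times longer than any power of $V_0$. The nonlinear terms of the two-mode model do not raise the order of accuracy. Systematic corrections to the motion on the slow surface follow instead from Eq. (16).

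The result concerns a fixed grid and box, and imbalances up to any fixed multiple of $z_c$. The grid replaces the energy cutoff of Ref. [7]. We have not evaluated the constants, so we do not certify any particular barrier height, and we claim no uniformity in the continuum or large-volume limits. The proof requires $\omega_p$ to lie far below all other mode frequencies, which excludes the dissipative regimes of Ref. [8]. Whether self-trapping lasts forever within BdG theory remains open. Beyond mean field it is known to end in finite time for the bosonic two-site model [19].

## Appendix: Ground state and tunneling energy

### Proof of the Lemma

We write $[A,B]_+=AB+BA$. The relation $P^2=P$ gives

$$
\alpha\alpha^\dagger=\gamma_\uparrow(1-\gamma_\uparrow),\qquad \alpha^\dagger\alpha=\gamma_\downarrow(1-\gamma_\downarrow),\qquad \gamma_\uparrow\alpha=\alpha\gamma_\downarrow,\tag{A1}
$$

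and the rank condition gives $\operatorname{Tr}\gamma_\uparrow=\operatorname{Tr}\gamma_\downarrow$.

*A positive minimizer.* For $0\le\gamma\le1$, let $P[\gamma]$ be the state with $\gamma_\uparrow=\gamma_\downarrow=\gamma$ and $\alpha=\sqrt{\gamma(1-\gamma)}$. The Schwarz inequality $|\alpha_{ii}|^2\le|\alpha|_{ii}|\alpha^\dagger|_{ii}$, where $|\alpha|=\sqrt{\alpha^\dagger\alpha}$, yields

$$
E(P)\ge\tfrac12E(P[\gamma_\uparrow])+\tfrac12E(P[\gamma_\downarrow]).
$$

If $\Delta\equiv0$, this is strict unless $\alpha=0$, and in that case the atom number is an even integer. This proves the remark after (S).

Under the hypothesis of the Lemma, the inequality provides a minimizer $P[\gamma_0]$ with $\alpha=A\ge0$ and $\Delta=U\operatorname{diag}A\not\equiv0$. Rotation moves this state, so $dN\ne0$ and there is a Lagrange multiplier $\mu$. Put $\xi=h-\mu$ and $D=\frac12-\gamma_0$. Then $[D,A]=0$ and $D^2+A^2=\frac14$. The $\sigma_2$ component of $[H-\mu\sigma_3,P]=0$ is

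$$
[\xi,A]_+=[\Delta,D]_+ .\tag{A2}
$$

The kernel of $A$ is spanned by vectors with $Df=\pm f/2$. Taking the expectation of Eq. (A2) in such a vector gives $\Delta f=0$. Conversely, a site with $\Delta_i=0$ lies in $\ker A$, because $A\ge0$. So $\ker A=\ker\Delta$ is spanned by sites. Applied to this kernel, Eq. (A2) gives $A\xi f=0$, so $\xi$ preserves it. Connectedness forces $A>0$ and $\Delta>0$.

*An exact identity.* Define $\Gamma=\int_0^\infty e^{-sA}\Delta e^{-sA}ds>0$, which solves $[\Gamma,A]_+=\Delta$. Since $D$ and $A$ commute, Eq. (A2) becomes $[\xi-[\Gamma,D]_+,A]_+=0$. As $A>0$,

$$
\xi=[\Gamma,D]_+=\Gamma-[\Gamma,\gamma_0]_+ .\tag{A3}
$$

Inserting Eqs. (A3) and (A1) into Eq. (3), we find for every state

$$
E-\mu N=-2\operatorname{Tr}\Gamma\gamma_0^2+\sum_{s=\uparrow,\downarrow}\operatorname{Tr}\Gamma(\gamma_s-\gamma_0)^2+\operatorname{Tr}\alpha^\dagger\mathcal L\alpha,\tag{A4}
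$$

where $\mathcal L\alpha=[\Gamma,\alpha]_+-U\operatorname{diag}\alpha$.

The operator $\mathcal L$ is self-adjoint, preserves Hermiticity and annihilates $A$. As in Ref. [12], replacing a Hermitian $\beta$ by $|\beta|$ preserves $\beta^2$ and does not increase $\operatorname{Tr}\beta\mathcal L\beta$. The lowest eigenvalue thus has an eigenvector $\beta\ge0$. Because $\operatorname{Tr}A\beta>0$, that eigenvalue is zero. Hence $\mathcal L\ge0$, and $P[\gamma_0]$ minimizes $E-\mu N$.

*Uniqueness and nondegeneracy.* We claim that a zero mode $\beta$ of $\mathcal L$ that commutes with $\gamma_0$ is a multiple of $A$. It suffices to treat Hermitian $\beta$. If the claim fails, subtracting a multiple of $A$ makes $\beta$ nonnegative, singular and nonzero. For $f\in\ker\beta$,

$$
0=\langle f,(\mathcal L\beta)f\rangle=-U\sum_i\beta_{ii}|f_i|^2 .
$$

So $\ker\beta$ is spanned by the sites with $\beta_{ii}=0$. Then $0=(\mathcal L\beta)f=\beta\Gamma f$. The kernel is invariant under $\Gamma$ and $\gamma_0$, and by Eq. (A3) under $\xi$. This contradicts connectedness.

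By Eq. (A4), every minimizer has $\gamma_s=\gamma_0$ and $\mathcal L\alpha=0$. Equation (A1) and the claim give $\alpha=e^{i\phi}A$. The complex conjugate of $P[\gamma_0]$ is also a minimizer with $\alpha>0$, so $P[\gamma_0]$ is real.

Likewise, a null vector of the Hessian has $\delta\gamma_s=0$ and $\mathcal L\,\delta\alpha=0$. Linearizing Eq. (A1) gives $[\gamma_0,\delta\alpha]=0$, hence $\delta\alpha=cA$, and also $\operatorname{Re}c=0$. This is the phase direction.

For two disconnected copies, Eq. (A4) holds with $\Gamma=\Gamma_L\oplus\Gamma_R$. The operator $\mathcal L$ is strictly positive on the $LR$ blocks, and the argument applies to each diagonal block.

Finally, $\Delta>0$ makes $\xi\pm i\Delta$, and hence $H-\mu\sigma_3$, invertible. The latter anticommutes with $\sigma_2$, so half of its eigenvalues are positive. Since $E$ is concave in $P$, the minimizer also maximizes $\operatorname{Tr}(H-\mu\sigma_3)P$ at fixed $H$. It is therefore the positive spectral projection. ∎

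### The constant $J$

Let $\tau$ be the matrix with entries $1$ between facing sites of $L$ and $R$. At $\lambda=0$, the gradient of $K_1$ lies in the $LR$ blocks. These do not change $\alpha_{ii}$ to first order, so the $\epsilon^2$ term of $\mathcal E$ is given by ordinary second-order perturbation theory at fixed $\Delta$.

Let $(u_n,v_n)$ and $(u_m,v_m)$ be real quasiparticle modes of the left and right wells, with energies $E_n,E_m>0$. Their negative-energy partners are $(-v,u)$. With $a_{nm}=u_n^T\tau v_m$ and $b_{nm}=v_n^T\tau u_m$, the second-order energy is

$$
-2\epsilon^2\sum_{n,m}\frac{|a_{nm}e^{-i\Phi/2}+b_{nm}e^{i\Phi/2}|^2}{E_n+E_m},
\qquad\text{so}\qquad
J=4\sum_{n,m}\frac{a_{nm}b_{nm}}{E_n+E_m}.\tag{A5}
$$

This is the Ambegaokar–Baratoff expression [9] for inhomogeneous wells. Its individual terms have no definite sign.

To prove $J>0$, define in each well $f(s)=\sum_nu_nv_n^Te^{-sE_n}$ for $s>0$, and $f(-s)=f(s)^T$. Then $J=2\int_{-\infty}^\infty\operatorname{Tr}[f_L(s)\tau f_R(s)\tau^T]\,ds$. The Fourier transform of $f$ is the upper right block of $(H-\mu\sigma_3-i\omega)^{-1}$, namely

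$$
F(\omega)=\left[\Delta+(\xi+i\omega)\Delta^{-1}(\xi-i\omega)\right]^{-1}.
$$

This matrix is positive definite because $\Delta>0$. Parseval's identity gives

$$
J=\frac1\pi\int_{-\infty}^{\infty}\operatorname{Tr}\left[F_L(\omega)\,\tau\,F_R(-\omega)\,\tau^T\right]d\omega>0 .\tag{A6}
$$
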